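\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{cvn}[theorem]{Convention}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fl}{\mathfrak{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\oG}{\overline{G}}
\newcommand{\calb}{\mathcal{B}}

\begin{document}

\title{Relatively hyperbolic groups: invariance under quasi-isometries with unbounded constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dru\c{t}u proved that relative hyperbolicity is preserved by quasi-isometries. We show that it is still preserved when the constants of the quasi-isometry grow slowly with the distance to the origin. In particular it is invariant under sublinear bilipschitz equivalences with error $o(\log r)$, with no assumption on the peripheral subgroups, and under orbit equivalences with doubly exponential moments. If the peripheral subgroups have one-point Floyd boundaries, every sublinear error is allowed, and the peripheral subgroups are preserved as well.
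\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rigidity results}

Once a class of groups is known to be closed under quasi-isometry, one may ask how far the notion of quasi-isometry can be relaxed. In this paper the constants are allowed to depend on the ball on which the map is observed. We write $|x|$ for word length and $B(r)$ for the closed ball of radius $r$ about the identity.

\begin{definition}\label{def}
Let $L,C:[0,\infty)\to[1,\infty)$ be non-decreasing. A map $f:H\to G$ between finitely generated groups is an \emph{$(L,C)$-embedding} if, for all $r$ and all $x,x'\in B(r)$,
$$
\frac{\dist(x,x')}{L(r)}-C(r)\leq \dist(f(x),f(x'))\leq L(r)\,\dist(x,x')+C(r).
$$
It is an \emph{$(L,C)$-equivalence} if moreover $\dist(y,f(H))\leq C(|y|)$ for all $y\in G$. We set
$$
\Delta(r)=L(r)\bigl(L(r)+C(r)\bigr).
$$
If $L$ is constant and $C(r)=o(r)$, the embedding or equivalence is called \emph{sublinear}, with \emph{error} $C$.
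\end{definition}

Quasi-isometries are the equivalences with $\Delta$ bounded. Sublinear equivalences are the sublinear bilipschitz equivalences of Cornulier \cite{Cor}.

\medskip

\textit{Properties of groups known to be preserved by sublinear equivalences} \cite{Cor}:
\begin{enumerate}
\item polynomial growth, and subexponential growth;
\item the number of ends;
\item hyperbolicity.
\end{enumerate}

\begin{cvn}
Groups carrying a word metric are finitely generated and infinite. A \emph{relatively hyperbolic group} is hyperbolic relative to a finite, possibly empty, family of infinite proper subgroups, called \emph{peripheral}.
\end{cvn}

\begin{theorem}[logarithmic error, Theorem \ref{emb} and Corollary \ref{equiv}]\label{A}
Let $G$ be a relatively hyperbolic group and $G'$ a finitely generated group. There is $c>0$ with the following property. If there exists an $(L,C)$-equivalence $G'\to G$ with $\Delta(r)\leq c\log r$ for all large $r$, then $G'$ is relatively hyperbolic.

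In particular, relative hyperbolicity is invariant under sublinear equivalences with error $o(\log r)$.
\end{theorem}

Under a hypothesis on the peripheral subgroups we reach the whole sublinear range, and we identify the peripheral subgroups of $G'$.

\begin{theorem}[sublinear error, Section \ref{ssub}]\label{B}
Let $G$ be hyperbolic relative to $H_1,\dots,H_n$, and let $f:G'\to G$ be a sublinear equivalence. Assume one of the following:
\begin{itemize}
\item[(a)] for every $i$ and every $\nu\in(0,1)$, the Floyd boundary of $H_i$ for the scaling function $k\mapsto\nu^k$ is a point;
\item[(b)] no $H_i$ is relatively hyperbolic, and the error of $f$ is $o(\log r)$.
\end{itemize}
Then $G'$ is hyperbolic relative to subgroups $H_1',\dots,H_m'$ such that each $H_j'$ is sublinearly equivalent to some $H_i$, and each $H_i$ to some $H_j'$. Moreover $f$ induces a homeomorphism of the Bowditch boundaries.
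\end{theorem}

Condition (a) holds for groups which are not two-ended and which either contain no non-Abelian free subgroup \cite{Kar} or are thick \cite{Lev}; see Remark \ref{two}. Two-ended peripheral subgroups may be deleted from the list \cite{Osi}. So Theorem \ref{B} applies, with arbitrary sublinear error, to non-uniform rank one lattices, to limit groups, and to all groups hyperbolic relative to amenable or thick subgroups.

\medskip

The invariance of relative hyperbolicity under quasi-isometry is due to Dru\c{t}u \cite{Dru}. Behrstock, Dru\c{t}u and Mosher \cite{BDM} proved that peripheral subgroups which are not relatively hyperbolic are preserved, and Theorem \ref{B}(b) extends this to unbounded errors. Gerasimov and Potyagailo \cite{GP} extended Dru\c{t}u's theorem to quasi-isometric embeddings and to coarse embeddings with polynomial control functions. Mandal and Tomar \cite{MT} treated totally disconnected locally compact groups. In all these results the estimates on the map are uniform over the group, and none of them applies to a map whose additive error is unbounded. For such maps, Pallier and Qing \cite{PQ} proved an invariance theorem for sublinearly Morse boundaries.

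The hypothesis of Theorem \ref{A} is strictly weaker than quasi-isometry. There are relatively hyperbolic groups which are not quasi-isometric but are equivalent with $\Delta$ growing as slowly as one likes (Proposition \ref{example}). Since $L$ may be unbounded, the theorem also has a consequence for quantitative orbit equivalence, in the framework of \cite{DKLMT}.

\begin{cor}[\S\,\ref{soe}]\label{OE}
Let $G$ and $G'$ have free probability measure preserving actions with the same orbits, and let $p>2$. Assume that $\exp\bigl(\exp(|\mathbf{c}(s,\cdot)|^p)\bigr)$ is integrable for each of the two orbit cocycles $\mathbf{c}$ and each generator $s$. If $G$ is relatively hyperbolic, then so is $G'$.
\end{cor}

One would like relative hyperbolicity to be invariant under every sublinear equivalence, for all peripheral subgroups. We neither prove nor disprove this. Also, unlike the theorem of \cite{Dru} for bounded $\Delta$, Theorem \ref{A} does not locate the peripheral subgroups of $G'$. We obtain that information only in the setting of Theorem \ref{B}.

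\subsection{Invariant structures from non-uniform maps}

The map $f:G'\to G$ transports the peripheral structure of $G$ to a structure on $G'$ which need not be invariant under translations. Dru\c{t}u's remedy is to intersect all its translates. This works because the translates satisfy the same estimates near the identity. When $\Delta$ is unbounded they do not.

We therefore translate only the part of the structure of $G$ that is visible from the ball $B(R)$. This gives an invariant pseudo-metric $D_R$ on a Floyd boundary of $G'$. The difficulty is that the relation $D_R\leq\eps$ is not transitive: each use of the triangle inequality decreases $R$ by a constant.

This is overcome by counting. For $R\leq N$, the relation is determined, up to a change of the constant $\eps$, by a set of pairs of elements of length $O(\Delta(N^2))$. These sets increase with $R$. If $\Delta(r)\leq c\log r$, there are far fewer than $N$ such pairs, so the sets do not change along some interval of values of $R$. There the values of $D_R$ have a gap (Proposition \ref{gap}), and we obtain an equivalence relation. The group $G'$ acts cocompactly on pairs of distinct points of the quotient, and the theorems of Gerasimov and Yaman apply.

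The use of Floyd boundaries and of cocompactness on pairs for this problem is due to Gerasimov and Potyagailo \cite{GP}.

\subsection{Organization of the paper}

Section \ref{prel} recalls what we need about Floyd and Bowditch boundaries. Section \ref{sbdry} constructs boundary maps and states a criterion for relative hyperbolicity. Theorem \ref{A} and Corollary \ref{OE} are proved in Section \ref{slog}, which ends with the example. Theorem \ref{B} is proved in Section \ref{ssub}.

\section{Preliminaries}\label{prel}

\subsection{Definitions and notation}

Generating sets are finite and symmetric. Geodesics are parametrized by intervals of integers, and a \emph{line} is a bi-infinite geodesic.

A composition of sublinear embeddings is a sublinear embedding. A sublinear equivalence $f:G'\to G$ has a \emph{converse}, that is, a sublinear equivalence $\bar f:G\to G'$ with
$$
\dist(\bar f f(x),x)=o(|x|),\qquad \dist(f\bar f(y),y)=o(|y|).
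$$
Errors $o(\log r)$ are preserved by composition and by passing to a suitable converse \cite[\S2]{Cor}.

\subsection{Floyd boundaries}

Let $\psi(k)$ be either $(k+1)^{-2}$ or $\nu^k$ with $\nu\in(0,1)$. In the Cayley graph of a group $H$, give length $\psi(k)$ to each edge at distance $k$ from $1$. The resulting metric on $H$ is the \emph{Floyd metric}. Its completion $H\sqcup\partial_\psi H$ is compact. For $\psi(k)=\nu^k$ we denote the metric by $\fl_\nu$ and the boundary by $\partial_\nu H$. Measuring a geodesic from $a$ to $b$ gives
\begin{equation}\label{basic}
\dist(a,b)\leq K\quad\Longrightarrow\quad \fl_\nu(a,b)\leq K\nu^{|a|-K}.
\end{equation}
Hence if $|a_k|\to\infty$ and $\dist(a_k,b_k)=o(|a_k|)$, the two sequences have the same accumulation points in $\partial_\nu H$.

The following facts are in \cite{Kar} and \cite[\S2.2]{GP}.
\begin{itemize}
\item[$(F_1)$] Left translations extend to a convergence action of $H$ on the completion, that is, an action which is properly discontinuous on triples of distinct points.
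\item[$(F_2)$] Every geodesic ray converges. Every boundary point is the end of a geodesic ray from $1$, and any two distinct boundary points are the ends of a line.
\item[$(F_3)$] The Floyd length of a geodesic avoiding $B(r)$ tends to $0$, uniformly, as $r\to\infty$.
\end{itemize}

\subsection{Bowditch boundaries}

Let $G$ be relatively hyperbolic. Its peripheral subgroups are finitely generated and undistorted \cite{DS,Osi}. Let $X$ be its Bowditch boundary and $\oG=G\sqcup X$ the associated compactification \cite{Bow}. The space $\oG$ is metrizable, $G$ acts on it as a convergence group, and $X$ has at least two points. We fix a metric $\delta$ on $\oG$.
\begin{itemize}
\item[$(B_1)$] The action on pairs of distinct points of $X$ is cocompact \cite{Tuk}.
\item[$(B_2)$] For some $\lambda\in(0,1)$, the identity of $G$ extends to a continuous map $G\sqcup\partial_\lambda G\to\oG$ \cite{Ger2}. In particular the identity $(G,\fl_\lambda)\to(G,\delta)$ is uniformly continuous.
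\item[$(B_3)$] Every $p\in X$ is conical or parabolic. If $p$ is conical, there are distinct $y_k\in G$ and points $\alpha\neq\beta$ with $y_k\iv p\to\alpha$ and $y_k\iv z\to\beta$ for all $z\in\oG\setminus\{p\}$. The stabilizers of the parabolic points are the conjugates of the peripheral subgroups. If $p$ is parabolic, then $\stab(p)$ accumulates only at $p$ and acts cocompactly on $\oG\setminus\{p\}$ \cite[\S\S2.1, 3.1]{GP}.
\end{itemize}

We also need the converse of $(B_1)$.

\begin{theorem}[Gerasimov \cite{Ger1}, Yaman \cite{Yam}]\label{GY}
Let a finitely generated group $H$ act as a convergence group on a compact metrizable space $T$ with at least three points, all of which are limit points. If the action on pairs of distinct points is cocompact, then $H$ is hyperbolic relative to representatives of the conjugacy classes of stabilizers of parabolic points, and $T$ is its Bowditch boundary.
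\end{theorem}

The next lemma is the standard finite form of expansivity; compare the Frink systems of \cite{Ger2}.

\begin{lemma}\label{amp}
There are $\eps>0$ and an integer $\sigma\geq1$ with the following property. For all distinct $\alpha,\beta\in X$ there is $y\in G$ with $\delta(y\iv\alpha,y\iv\beta)>2\eps$. If $\delta(\alpha,\beta)\geq\eps/2$, one can take $|y|\leq\sigma$.
\end{lemma}

\begin{proof}
The first assertion follows from $(B_1)$. It shows that the open sets $\{(\alpha,\beta):\delta(y\iv\alpha,y\iv\beta)>2\eps\}$ cover the compact set $\{\delta\geq\eps/2\}\subset X\times X$. Take a finite subcover.
\end{proof}

The notation $X,\delta,\lambda,\eps,\sigma$ is fixed from now on.

\section{Boundary maps and boundary quotients}\label{sbdry}

\subsection{Extension to the boundary}

\begin{lemma}\label{ext}
Let $f:H\to\Gamma$ be an $(L,C)$-embedding, and let $\nu\in(0,1)$. In each of the following cases $f$ extends continuously to a map $H\sqcup\partial_\psi H\to\Gamma\sqcup\partial_\nu\Gamma$ sending boundary to boundary:
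\begin{itemize}
\item[(1)] $\Delta(r)\leq\log r$ for all large $r$, and $\psi(k)=(k+1)^{-2}$;
\item[(2)] $f$ is sublinear, and $\psi(k)=\nu^{k/(2L)}$.
\end{itemize}
\end{lemma}

\begin{proof}
After a left translation we may assume that $f(1)=1$. Let $x,x'$ be adjacent, with $|x|=k\leq|x'|$, and evaluate $L$ and $C$ at $k+1$. Then $|f(x)|\geq k/L-C$, which tends to infinity with $k$. By (\ref{basic}),
$$
\fl_\nu(f(x),f(x'))\leq (L+C)\,\nu^{\,k/L-L-2C}.
$$
In both cases this is $O(\psi(k))$. So $f$ is Lipschitz for the Floyd metrics, and it extends to the completions.
\end{proof}

When $\Gamma=G$ is relatively hyperbolic we take $\nu=\lambda$ and compose with the map in $(B_2)$. This gives a continuous \emph{boundary map}
$$
\varphi:\partial_\psi H\longrightarrow X,
$$
whose image is the set of accumulation points of $f(H)$. If $f$ is an equivalence, then $\dist(y,f(H))=o(|y|)$, so $\varphi$ is onto by (\ref{basic}).

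\subsection{A criterion for relative hyperbolicity}

\begin{lemma}\label{crit}
Let $M=\partial_\psi H$, and let $E$ be a closed $H$-invariant equivalence relation on $M$ with at least two classes. Assume that $H$ acts cocompactly on pairs of distinct points of $M/E$. Then $H$ is relatively hyperbolic. If $M/E$ has at least three points, it is the Bowditch boundary of $H$, and $(H\sqcup M)/E$ is the associated compactification.
\end{lemma}

\begin{proof}
Suppose first that there are exactly two classes. They are disjoint compact sets, permuted by $H$. Let $\gamma$ be a line with one end in each. By $(F_3)$ all translates of $\gamma$ meet a fixed ball. Hence $H$ lies in a bounded neighborhood of $\gamma$. So $H$ is two-ended, and therefore hyperbolic.

Suppose now that there are at least three classes. Since $E$ is closed, $(H\sqcup M)/E=H\sqcup M/E$ is compact and metrizable. An equivariant quotient of a convergence action is a convergence action \cite[\S3.1]{GP}. Every point of $M/E$ is a limit point, because $H$ accumulates at it. Theorem \ref{GY} applies.

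Finally, the topology on $H\sqcup M/E$ is determined by the convergence property. Indeed, fix three distinct points of $M/E$. A sequence of distinct elements $h_k$ tends to $p$ exactly when every neighborhood of $p$ contains, for large $k$, the images under $h_k$ of two of these points.
\end{proof}

\begin{rmk}\label{two}
The first paragraph of the proof shows that a group with a two-point Floyd boundary is two-ended. For all other groups, a trivial Floyd boundary (one with at most two points) is thus a single point.
\end{rmk}

\section{Rigidity under logarithmic errors}\label{slog}

We prove Theorem \ref{A} in a stronger form, for embeddings.

\begin{theorem}\label{emb}
Let $G$ be relatively hyperbolic, and let $H$ be a group with finite generating set $S$. There is $c\in(0,1]$, depending only on $|S|$ and on $G$ with its word metric and peripheral subgroups, such that the following holds. Let $f:H\to G$ be an $(L,C)$-embedding with $\Delta(r)\leq c\log r$ for all large $r$. Then either $f(H)$ has a single accumulation point in $X$, or $H$ is relatively hyperbolic.
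\end{theorem}

\begin{cor}\label{equiv}
If $f$ is moreover an equivalence, then $H$ is relatively hyperbolic.
\end{cor}

\begin{proof}
The boundary map of $f$ is onto, and $X$ has at least two points.
\end{proof}

In \S\S\,\ref{sres} and \ref{sgap} we assume that $\Delta(r)\leq\log r$ for large $r$ and, after a left translation, that $f(1)=1$. We let $M$ be the Floyd boundary of $H$ for $\psi(k)=(k+1)^{-2}$, and $\varphi:M\to X$ the boundary map.

\subsection{The boundary map seen from other points}\label{sres}

For $y\in G$ choose $x_y\in H$ minimizing $\dist(f(x_y),y)$. By the triangle inequality,
\begin{equation}\label{near}
\dist(f(x),y)\geq\tfrac12\,\dist(f(x),f(x_y))\qquad\text{for all }x\in H.
\end{equation}
Define
$$
\varphi_y:M\to X,\qquad \varphi_y(\xi)=y\iv\varphi(x_y\xi).
$$
For $z\in H$, let $U_z\subset M$ be the set of ends of geodesic rays from $1$ that pass through $z$. By $(F_2)$, for each $\ell$ the sets $U_z$ with $|z|=\ell$ cover $M$.

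\begin{lemma}\label{res}
There is $\kappa\geq6$, independent of $H$ and $f$, such that the following holds for all large $N$. If $|y|\leq N$ and $|z|=\lceil\kappa\Delta(N^2)\rceil$, then $\varphi_y(U_z)$ has $\delta$-diameter at most $\eps/4$.
\end{lemma}

\begin{proof}
By $(B_2)$ there is $\eps_1>0$ such that $\fl_\lambda(a,b)\leq\eps_1$ implies $\delta(a,b)\leq\eps/8$. Choose $\kappa\geq6$ so that
\begin{equation}\label{kappa}
\frac{4K^2\lambda^{\kappa K/4}}{1-\lambda}\leq\frac{\eps_1}{2}\qquad\text{for all }K\geq2.
\end{equation}
Put $\ell=\lceil\kappa\Delta(N^2)\rceil$.

Let $|y|\leq N$. Since $f(1)=1$, we have $|f(x_y)|\leq2N$. Hence $|x_y|\leq(2N+1)\Delta(|x_y|)$, and so $|x_y|\leq N^2/2$ if $N$ is large.

Let $\gamma$ be a geodesic ray from $1$ through $z$, with end $\xi$. Set
$$
x_t=x_y\gamma(t),\qquad a_t=\fl_\lambda\bigl(y\iv f(x_t),\,y\iv f(x_{t+1})\bigr).
$$
Let $r\geq|x_y|+t+1$. Write $L=L(r)$ and $K=L(r)+C(r)$, so that $\Delta(r)=LK$. Then $\dist(f(x_t),f(x_{t+1}))\leq K$, and (\ref{near}) gives
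$$
|y\iv f(x_t)|-K\geq\frac{t}{2L}-\frac{3K}{2}.
$$
By (\ref{basic}) it follows that
\begin{equation}\label{term}
t\geq6\Delta(r)\quad\Longrightarrow\quad a_t\leq K\lambda^{t/(4L)}.
\end{equation}

For the indices with $t\geq\ell$ and $t+1\leq N^2/2$ we take $r=N^2$. Since $1-\lambda^{1/(4L)}\geq(1-\lambda)/(4L)$ and $L\leq K$, the sum of these $a_t$ is at most
$$
\frac{K\lambda^{\kappa K/4}}{1-\lambda^{1/(4L)}}\leq\frac{4K^2\lambda^{\kappa K/4}}{1-\lambda}\leq\frac{\eps_1}{2}.
$$
For the indices with $t+1>N^2/2$ we take $r=2t+2$. If $N$ is large, (\ref{term}) gives
$$
a_t\leq\log(2t+2)\,\lambda^{t/(4\log(2t+2))}.
$$
These bounds form the tail of a convergent series, so their sum is at most $\eps_1/2$ for large $N$.

Thus $\sum_{t\geq\ell}a_t\leq\eps_1$. As $y\iv f(x_t)$ tends to $\varphi_y(\xi)$, this point is within $\eps/8$ of $y\iv f(x_yz)$. The latter point is the same for all $\xi\in U_z$.
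\end{proof}

\subsection{An invariant pseudo-metric with a gap}\label{sgap}

For $R\geq0$ and $\xi,\eta\in M$ set
$$
\rho_R(\xi,\eta)=\max_{y\in G,\ |y|\leq R}\delta\bigl(y\iv\varphi(\xi),y\iv\varphi(\eta)\bigr),
\qquad
D_R(\xi,\eta)=\sup_{h\in H}\rho_R(h\xi,h\eta).
$$
Both are pseudo-metrics, non-decreasing in $R$. The first is continuous and the second is $H$-invariant. Substituting $x_yh$ for $h$ gives
\begin{equation}\label{DR}
D_R(\xi,\eta)=\sup\bigl\{\delta(\varphi_y(h\xi),\varphi_y(h\eta)) : h\in H,\ |y|\leq R\bigr\}.
\end{equation}
Lemma \ref{amp} implies that
\begin{equation}\label{ampl}
D_R(\xi,\eta)>\eps/2\quad\Longrightarrow\quad D_{R+\sigma}(\xi,\eta)>2\eps.
\end{equation}

\begin{proposition}\label{gap}
Let $c=1/(8\kappa\log|S|)$, and assume that $\Delta(r)\leq c\log r$ for all large $r$. Then there are arbitrarily large $R$ such that $D_R$ takes no value in $(\eps,2\eps]$.
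\end{proposition}

\begin{proof}
Fix $R_0$, let $N$ be large, and put $\ell=\lceil\kappa\Delta(N^2)\rceil$.

\medskip

\textsc{Step 1.}\quad For $R\leq N$, let $\calb_R$ be the set of pairs $(z,z')$ with $|z|=|z'|=\ell$ for which there exist $y\in B(R)$, $\xi\in U_z$ and $\eta\in U_{z'}$ such that
$$
\delta(\varphi_y(\xi),\varphi_y(\eta))>\eps.
$$
These sets increase with $R$, and their cardinality is at most
$$
|S|^{2\ell}\leq|S|^2N^{4\kappa c\log|S|}=|S|^2\sqrt N.
$$
The interval $[R_0,N]$ contains at least $(N-R_0)/\sigma$ terms of the progression $R_0,R_0+\sigma,R_0+2\sigma,\dots$. So for large $N$ there is $R$ with
$$
R_0\leq R\leq N-\sigma\qquad\text{and}\qquad\calb_R=\calb_{R+\sigma}.
$$

\textsc{Step 2.}\quad We show that $D_{R+\sigma}$ has the required gap. Suppose that $D_{R+\sigma}(\xi,\eta)>\eps$. By (\ref{DR}) there are $h\in H$ and $y\in B(R+\sigma)$ with $\delta(\varphi_y(h\xi),\varphi_y(h\eta))>\eps$. Choose $z,z'$ of length $\ell$ with $h\xi\in U_z$ and $h\eta\in U_{z'}$. Then $(z,z')\in\calb_{R+\sigma}=\calb_R$.

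Hence there are $y_1\in B(R)$, $\xi_1\in U_z$ and $\eta_1\in U_{z'}$ with $\delta(\varphi_{y_1}(\xi_1),\varphi_{y_1}(\eta_1))>\eps$. Lemma \ref{res} gives
$$
\delta(\varphi_{y_1}(h\xi),\varphi_{y_1}(h\eta))>\eps-2\cdot\frac{\eps}{4}=\frac{\eps}{2}.
$$
So $D_R(\xi,\eta)>\eps/2$, and $D_{R+\sigma}(\xi,\eta)>2\eps$ by (\ref{ampl}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Take $c$ as in Proposition \ref{gap}. Since $|S|\geq2$, we have $c\leq1$. Assume that $\varphi$ is not constant. By Lemma \ref{amp}, $D_R$ takes a value greater than $2\eps$ for all large $R$. Fix such an $R$ for which $D_R$ also has the gap, and let
$$
E=\{(\xi,\eta)\in M\times M : D_R(\xi,\eta)\leq\eps\}.
$$
This relation is reflexive, symmetric and $H$-invariant, and it is not all of $M\times M$. It is closed, since $D_R$ is a supremum of continuous functions. It is transitive, by the triangle inequality and the gap.

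The compact set $\{\rho_R\geq2\eps\}$ is disjoint from $E$. By the gap, its translates cover the complement of $E$. So $H$ acts cocompactly on pairs of distinct points of $M/E$, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Orbit equivalence}\label{soe}

\begin{proof}[Proof of Corollary \ref{OE}]
Let $\Omega$ be the probability space. The cocycle $\mathbf{c}:G'\times\Omega\to G$ is defined by $\mathbf{c}(x,\omega)\,\omega=x\omega$. For almost every $\omega$, the formula $f(x)\iv\omega=x\iv\omega$ defines a bijection $f:G'\to G$ with $f(1)=1$. For a generator $s$,
$$
\dist(f(x),f(xs))=|\mathbf{c}(s\iv,x\iv\omega)|.
$$
By Markov's inequality and the invariance of the measure, this exceeds $(2\log k)^{1/p}$ with probability $O(e^{-k^2})$. Balls grow at most exponentially. By the Borel--Cantelli lemma, for almost every $\omega$ the map $f$ sends adjacent points of $B(k)$ to points at distance $O((\log k)^{1/p})$. The same holds for $f\iv$.

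A geodesic between points of $B(r)$ stays in $B(2r)$, and $f(B(r))\subset B(r^2)$ for large $r$. So $f$ is an $(L,1)$-equivalence with $L(r)=O((\log r)^{1/p})$. Then $\Delta(r)=O((\log r)^{2/p})=o(\log r)$, and Corollary \ref{equiv} applies.
\end{proof}

\subsection{Equivalent groups that are not quasi-isometric}

\begin{proposition}\label{example}
Let $u$ be a function tending to infinity. There exist relatively hyperbolic groups $G$ and $G'$ which are not quasi-isometric, and an $(L,1)$-equivalence $G'\to G$ with $\Delta(r)\leq u(r)$ for all large $r$.
\end{proposition}

The proof adapts Gersten's way of comparing a central extension with a direct product \cite{Gst}; see \cite{FS} for the case of small cancellation groups. The two groups are distinguished by Bowditch's invariant \cite{Bow98}.

\begin{proof}
Let $\Gamma=\langle a,b\mid r_1,r_2,\dots\rangle$ be a $C'(1/12)$ presentation with no proper powers. Passing to a subsequence, we may make the lengths $\ell_n=|r_n|$ grow as fast as we need. In particular we require $\ell_{n+1}/(n!\,\ell_n)\to\infty$.

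The presentation is aspherical. So each word $w$ that is trivial in $\Gamma$ has a well defined algebraic number $m_n(w)$ of occurrences of $r_n$ in its expressions as a product of conjugates of relators. By Greendlinger's lemma, Dehn's algorithm can be run so that each step using $r_n$ shortens the word by at least $\ell_n/2$ (see \cite[Chapter V]{LS} for both facts). Therefore
\begin{equation}\label{dehn}
\sum_n|m_n(w)|\,\ell_n\leq2|w|.
\end{equation}
Put $k_0=0$ and $k_n=n!$ for $n\geq1$, and let
$$
\widetilde\Gamma=\langle a,b,z\mid z\text{ central},\ r_n=z^{k_n\ell_n}\ (n\geq1)\rangle.
$$
This is a central extension of $\Gamma$ by $\langle z\rangle\cong\Z$. A word $w$ as above equals $z^{A(w)}$ in it, where $A(w)=\sum_n m_n(w)k_n\ell_n$. We take
$$
G'=\widetilde\Gamma*\Z,\qquad G=(\Gamma\times\Z)*\Z.
$$

\textsc{Step 1.}\quad We construct the equivalence. Write
$$
A=\sum_{j\geq1}(k_j-k_{j-1})A_j,\qquad A_j=\sum_{n\geq j}m_n\ell_n.
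$$
By (\ref{dehn}), $A_j$ defines a linear form of norm at most $2$ on the cycles of the Cayley graph of $\Gamma$, for the $\ell^1$-norm. By the Hahn--Banach theorem it is given by integrating a real $1$-cochain $\alpha_j$ with $|\alpha_j|\leq2$.

The form $A_j$ vanishes on loops shorter than $\ell_j/2$. So integrating $\alpha_j$ along geodesics from $1$ defines a $2$-Lipschitz function on $B(\ell_j/10)$, whose coboundary equals $\alpha_j$ on that ball. Extend it to a $2$-Lipschitz function on $\Gamma$, and subtract the coboundary from $\alpha_j$. We may thus assume that $|\alpha_j|\leq4$ and that $\alpha_j$ vanishes on $B(\ell_j/10)$.

The sum $\alpha=\sum_j(k_j-k_{j-1})\alpha_j$ is then finite on each edge, and its integral along a loop $w$ is $A(w)$. On $B(r)$ we have $|\alpha|\leq4k(r)$, where $k(r)$ is the maximum of $1$ and of the $k_n$ with $\ell_n<10r$. Hence
$$
wz^q\longmapsto\Bigl(w,\ q+\Bigl\lfloor\int_w\alpha\Bigr\rfloor\Bigr)
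$$
is a well defined bijection $\widetilde\Gamma\to\Gamma\times\Z$ fixing the identity. Here $w$ is any word in $a,b$, read as a path from $1$. This bijection and its inverse stretch edges lying over $B(r)\subset\Gamma$ by a factor of at most $4k(r)+2$. So it is an $(L,1)$-equivalence with $L(r)=4k(2r)+2$, and no additive error is needed.

Applying it to each syllable gives such an equivalence $G'\to G$. If the $\ell_n$ grow fast enough, then $\Delta\leq u$ eventually.

\medskip

\textsc{Step 2.}\quad Call an interval $[s,t]$ \emph{quiet} for a group if every relation of length at most $t$ is a consequence of relations of length at most $s$. For two quasi-isometric groups there is $K$ such that, whenever $s\geq K$ and $[s,t]$ is quiet for one of them, $[Ks,t/K]$ is quiet for the other \cite{Bow98}. By Dehn's algorithm, $[\ell_n,\ell_{n+1}/3]$ is quiet for $G$.

Let $W$ be a relation of $G'$. Let $q$ be its exponent sum in $z$, and let $w$ be the word obtained by keeping only the letters $a^{\pm1},b^{\pm1}$. Then $w$ is trivial in $\Gamma$ and $q+A(w)=0$. Suppose that $n\geq2$, $|W|<\ell_{n+1}/2$ and $m_n(w)\neq0$. By (\ref{dehn}), $m_j(w)=0$ for $j>n$, and
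$$
k_n\ell_n\leq|q|+2k_{n-1}|w|\leq2k_{n-1}|W|.
$$
So $|W|\geq n\ell_n/2$.

For large $n$, it follows that $m_n$ vanishes on all consequences of the relations of length at most $n\ell_n/3$. It does not vanish on the relation $r_nz^{-k_n\ell_n}$. So $[n\ell_n/3,\ 2\,n!\,\ell_n]$ is not quiet for $G'$. For any $K$, this interval lies in $[K\ell_n,\ell_{n+1}/(3K)]$ when $n$ is large. Hence $G$ and $G'$ are not quasi-isometric.
\end{proof}

\section{Rigidity under sublinear errors}\label{ssub}

\subsection{Lines with a single limit point}

Let $G$ be relatively hyperbolic, and let $f:H\to G$ be a sublinear embedding. For $p\in X$, a \emph{$p$-line} is a line $\gamma$ in $H$ such that $f(\gamma(t))\to p$ as $t\to\pm\infty$. These are sublinear versions of the horocycles of \cite{GP}.

\begin{lemma}\label{pass}
For every $\theta>0$ there is a non-decreasing function $v(r)=o(r)$, independent of $p$, with the following property. If $x$ lies on a $p$-line and $y\in G$ satisfies $\delta(y\iv f(x),y\iv p)\geq\theta$, then $\dist(f(x),y)\leq v(|y|)$.
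\end{lemma}

\begin{proof}
We may assume that $f(1)=1$. Parametrize the line so that $\gamma(0)=x$, and set
$$
a_t=\fl_\lambda\bigl(y\iv f(\gamma(t)),\,y\iv f(\gamma(t+1))\bigr).
$$
By $(B_2)$, $\sum_{t\geq0}a_t\geq\theta_1$ for some $\theta_1>0$ depending only on $\theta$. Let $r=\max(|y|,r_0)$, where $r_0$ is a large constant depending on $f$ and $\theta$.

A line has at most $2k+1$ vertices in $B(k)$. If $|\gamma(t)|=k\geq4Lr$, then $|y\iv f(\gamma(t))|\geq3k/(4L)-C(k)$. For $r_0$ large, (\ref{basic}) gives
$$
a_t\leq(L+C(k+1))\,\lambda^{k/(2L)},
$$
and the sum of all such terms is at most $\theta_1/2$. At most $8Lr+1$ terms remain. So there is $t\geq0$ such that $x^+=\gamma(t)$ lies in $B(4Lr)$ and
$$
a_t\geq\frac{\theta_1}{2(8Lr+1)}.
$$
Applying (\ref{basic}) with $K=L+C(4Lr+1)$, we obtain
$$
\dist(f(x^+),y)\leq K+O(\log(Kr))=o(r).
$$

The other half of $\gamma$ contains a point $x^-$ with the same properties. The lower bound in Definition \ref{def} gives $\dist(x^-,x^+)=o(r)$. Since $x$ lies between $x^-$ and $x^+$ on a geodesic, $\dist(x,x^+)=o(r)$. Hence $\dist(f(x),y)=o(r)$. All these estimates depend only on $f$ and $\theta$.
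\end{proof}

\begin{lemma}\label{horo}
\begin{itemize}
\item[(1)] If a $p$-line exists, then $p$ is parabolic, and $\dist(f(x),\stab(p))=o(|x|)$ uniformly over all points $x$ lying on $p$-lines.
\item[(2)] The set $\Pi$ of points $p$ for which some $p$-line passes through $1$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(1)} Let $x$ lie on a $p$-line. Suppose that $p$ is conical, and take $y_k$ as in $(B_3)$. For a suitable $\theta$, Lemma \ref{pass} gives $\dist(f(x),y_k)\leq v(|y_k|)$ for large $k$. This is impossible, because $|y_k|\to\infty$. So $p$ is parabolic.

Choose a compact set $Z\subset\oG\setminus\{p\}$ whose $\stab(p)$-translates cover $\oG\setminus\{p\}$, and let $\theta=\delta(Z,p)$. There is $y\in\stab(p)$ with $y\iv f(x)\in Z$, and Lemma \ref{pass} gives $\dist(f(x),y)\leq v(|y|)$. This forces $|y|=O(|x|+1)$, and so $\dist(f(x),y)=o(|x|)$.

\medskip

\textbf{(2)} Let $p\neq p'$ be in $\Pi$, and choose $y$ with $\delta(y\iv p,y\iv p')>2\eps$. One of these two points is at distance at least $\eps$ from $y\iv f(1)$. Lemma \ref{pass} with $\theta=\eps$ gives $\dist(f(1),y)\leq v(|y|)$. So $y$ belongs to a finite set independent of $p$ and $p'$. Hence $\delta(p,p')$ is bounded below by a positive constant, and $\Pi$ is finite because $X$ is compact.
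\end{proof}

\subsection{Proof of Theorem \ref{B}}

If $G$ is two-ended, then so is $G'$ \cite{Cor}, and there are no peripheral subgroups. We therefore assume that $X$ has at least three points. Let $\bar f$ be a converse of $f$, with error $o(\log r)$ in case (b). Let $M$ be the exponential Floyd boundary of $G'$ given by Lemma \ref{ext}(2), and let $\varphi:M\to X$ be the boundary map. It is onto.

\medskip

\textsc{Step 1.}\quad \emph{The group $G'$ permutes the fibers of $\varphi$.}

Suppose that $\xi\neq\eta$ and $\varphi(\xi)=\varphi(\eta)=p$. A line $\gamma$ with ends $\xi$ and $\eta$ is a $p$-line. By Lemma \ref{horo}(1), $P=\stab_G(p)$ is conjugate to some $H_i$, and $\dist(f(\gamma(t)),P)=o(|t|)$. Hence $\dist(\gamma(t),\bar f(P))=o(|t|)$, so both $\xi$ and $\eta$ are accumulation points of $\bar f(P)$.

Give $P$ a word metric. Since $P$ is undistorted, $\bar f|_P$ is a sublinear embedding.

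In case (a), Lemma \ref{ext}(2) shows that $\bar f(P)$ has only one accumulation point in $M$. This contradicts $\xi\neq\eta$. So $\varphi$ is injective, and the claim is trivial.

In case (b), let $x\in G'$. The map $P\to G$, $h\mapsto f(x\bar f(h))$, is a sublinear embedding with error $o(\log r)$. Its image accumulates at $\varphi(x\xi)$ and at $\varphi(x\eta)$. Since $P$ is not relatively hyperbolic, Theorem \ref{emb} gives $\varphi(x\xi)=\varphi(x\eta)$.

In both cases $G'$ acts on $X$ by homeomorphisms, and $\varphi$ is equivariant.

\medskip

\textsc{Step 2.}\quad \emph{The action of $G'$ on pairs of distinct points of $X$ is cocompact.}

Let $S$ be the generating set of $G'$, and $\Pi$ the finite set in Lemma \ref{horo}(2). Choose $\tau>0$ such that distinct points of $\Pi\cup S\Pi$ are more than $2\tau$ apart. Choose $\tau'\in(0,\tau]$ such that $\delta(\alpha,\beta)<\tau'$ implies $\delta(s\alpha,s\beta)<\tau$ for all $s\in S$ and $\alpha,\beta\in X$.

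The lines through $1$ form a compact space for pointwise convergence, and by $(F_3)$ their ends vary continuously. Hence there is $\eps'>0$ with the following property:
\begin{itemize}
\item[$(*)$] if a line through $1$ has ends $\xi,\eta$ with $\delta(\varphi(\xi),\varphi(\eta))<\eps'$, then $\varphi(\xi)$ is at distance less than $\tau'$ from a point of $\Pi$.
\end{itemize}

Suppose that $\alpha\neq\beta$ in $X$ satisfy $\delta(x\alpha,x\beta)<\eps'$ for all $x\in G'$. Let $\gamma$ be a line with ends $\xi\in\varphi\iv(\alpha)$ and $\eta\in\varphi\iv(\beta)$. Applying $(*)$ to the line $\gamma(t)\iv\gamma$, we find $p_t\in\Pi$ with $\delta(\gamma(t)\iv\alpha,p_t)<\tau'$.

Let $s=\gamma(t)\iv\gamma(t+1)$. Both $p_t$ and $sp_{t+1}$ are within $\tau$ of $\gamma(t)\iv\alpha$, so they are equal. Thus $p=\gamma(t)p_t$ does not depend on $t$. By the equivariance of $\varphi$, a $p$-line passes through each $\gamma(t)$.

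At least one of the two halves of this line, starting at $\gamma(t)$, stays at distance at least $|\gamma(t)|/2$ from $1$. Otherwise the line would not be geodesic. By $(F_3)$, the Floyd distance from $\gamma(t)$ to the closed set $\varphi\iv(p)$ tends to $0$ as $t\to\pm\infty$. So $\alpha=p=\beta$, a contradiction.

Hence every pair of distinct points has a translate in the compact set $\{\delta\geq\eps'\}$. By Lemma \ref{crit}, $G'$ is relatively hyperbolic with Bowditch boundary $X$. Moreover $f$, extended by the identity of $X$, is a continuous map $G'\sqcup X\to G\sqcup X$.

\medskip

\textsc{Step 3.}\quad \emph{The peripheral subgroups correspond.}

The map $\bar f$ also extends continuously by the identity of $X$. Indeed, suppose that $y_k\to\alpha\in X$ and, along a subsequence, $\bar f(y_k)\to\beta$. Then $f\bar f(y_k)\to\beta$. Since $\dist(f\bar f(y_k),y_k)=o(|y_k|)$, we get $\beta=\alpha$. The roles of $G$ and $G'$ are now symmetric.

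Let $p$ be parabolic for $G'$, with stabilizer $P'$. This group is infinite, finitely generated and undistorted. So $f|_{P'}$ is a sublinear embedding, and its image accumulates only at $p$. Every element of $P'$ lies on a line in the Cayley graph of $P'$, and every such line is a $p$-line. By Lemma \ref{horo}(1), $p$ is parabolic for $G$, and $P=\stab_G(p)$ satisfies
$$
\dist(f(x),P)=o(|x|)\qquad\text{for }x\in P'.
$$
By symmetry, the two actions have the same parabolic points, and $\dist(\bar f(y),P')=o(|y|)$ for $y\in P$. Hence $f|_{P'}$, followed by a nearest point projection to $P$, is a sublinear equivalence $P'\to P$. The stabilizers of parabolic points are the conjugates of the peripheral subgroups, so the theorem follows.\qed

\end{document}
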